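\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Nonexistence of Weakly Asymptotically Self-Similar Blow-up for the
3D Incompressible Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a suitable weak solution of the three dimensional
Navier-Stokes equations is regular at $(x_*,T)$ if its rescaled velocity
$U(y,\tau)$ converges in the sense of distributions and grows at most like a
small multiple of $|y|$. The growth condition involves only local averages of
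$U$, and only in a core $|x-x_*|\le C(T-t)^{1/4}$. No Type I bound is assumed,
and no function space is prescribed for the limit. Convergence may be replaced
by boundedness in the sense of distributions together with asymptotic
stationarity on an arbitrarily small open set. We also prove a Liouville
theorem with the optimal growth rate: a Leray profile whose $L^q$ norm on the
unit ball centered at $y$ is $o(|y|)$, for some $q>1$, is constant.
\end{abstract}

\section{Introduction.}

The subject of this paper is the 3D incompressible Navier-Stokes system
\begin{equation}\label{nse}
u_t+(u\cdot\nabla)u=-\nabla\pi+\Delta u,\qquad \nabla\cdot u=0,
\end{equation}
near a point $(x_*,T)$ where a singularity might form. Write
\begin{equation}\label{rescale}
u=\frac{U(y,\tau)}{\sqrt{T-t}},\quad \pi=\frac{P(y,\tau)}{T-t},\quad
y=\frac{x-x_*}{\sqrt{T-t}},\quad \tau=-\log(T-t).
\end{equation}
Then (\ref{nse}) becomes
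\begin{equation}\label{U}
U_\tau+\tfrac12U+\tfrac12(y\cdot\nabla)U+(U\cdot\nabla)U=-\nabla P+\Delta U,
\qquad \nabla\cdot U=0 .
\end{equation}
The steady states of (\ref{U}) are the self-similar profiles proposed by Leray
\cite{Leray}:
\begin{equation}\label{leray}
\tfrac12\Ub+\tfrac12(y\cdot\nabla)\Ub+(\Ub\cdot\nabla)\Ub=-\nabla\Pb+\Delta\Ub,
\qquad \nabla\cdot\Ub=0 .
\end{equation}

Ne\v{c}as, R\r{u}\v{z}i\v{c}ka and \v{S}ver\'ak \cite{NRS} proved that
profiles in $L^3$ vanish, and Tsai \cite{Tsai} treated $L^q$, $q>3$, as well as
profiles with finite local energy. Weak Lebesgue and Morrey spaces were studied
in \cite{GP,CW,JWW} and most recently by Zhang and Zhao \cite{ZZ}. Chae and
Wolf \cite{CW} also showed that $\Ub$ is constant if, for some $q>0$,
\begin{equation}\label{CWcond}
\|\Ub\|_{L^q(B_1(y))}+\|\nabla\times\Ub\|_{L^2(B_1(y))}=o(|y|^{1/2})
\quad\mbox{as } |y|\to\infty .
\end{equation}

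A singularity could still be self-similar in the limit $\tau\to\infty$. Hou and
Li \cite{HL} excluded this when $U(\tau)$ converges in $L^q(\R^3)$,
$3<q<\infty$. Chae \cite{Chae} included $q=3$ and gave a local version, which
Chae and Wolf \cite{CW} extended to profiles in $L^{q,\infty}$, $q>3/2$. These
local versions assume that the error is small in a scale invariant norm on
whole cylinders $B_r(x_*)\times(T-r^2,T)$, so they control $U$ far outside any
fixed ball. Recently Pineau and Vicol \cite{PV} proved regularity when $U_\tau$
is small at one instant, assuming the Type I bound $|U|\le C/(1+|y|)$ at all
times. In each of these results, a bound at the critical scaling is part of the
hypothesis.

We show that no such bound has to be assumed. A simple case of our main theorem
is the following. There is an absolute constant $\eps>0$ such that $(x_*,T)$ is
a regular point whenever $U(\tau)$ converges in $\mathcal D'(\R^3)$ and, for
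some $R_0$, some $\alpha<1/4$, and $t$ close to $T$,
\begin{equation}\label{simple}
|U(y,\tau)|\le\eps|y|\qquad\mbox{for}\quad R_0\le|y|\le(T-t)^{\alpha-1/2}.
\end{equation}
This allows velocities much larger than $(T-t)^{-1/2}$. Outside the core
$|x-x_*|\le(T-t)^\alpha$ we use only that the solution is suitable. The full
theorem replaces (\ref{simple}) by a bound on local averages of $U$, or on its
radial component alone, and it replaces convergence by a much weaker form of
stationarity.

The mechanism is as follows. The drift $y/2$ in (\ref{U}) carries energy away
from the origin and damps the weighted energy $\int|U|^2\jy^{-3/2}dy$, where
$\jy=(1+|y|^2)^{1/2}$. Under (\ref{simple}) the nonlinear flux cannot overcome
this damping. Energy is also produced near the origin, but there the
dissipation and a bound in $\mathcal D'$ control it. Hence the weighted energy
stays bounded, and we can pass to a limit $\Ub$. The limit is only known to be
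$O(|y|^{3/4})$ on unit balls, which is not enough for (\ref{CWcond}). We
therefore prove a Liouville theorem under the optimal condition $o(|y|)$, with
no assumption on the vorticity. It gives $\Ub=0$. Finally, smallness of a
weighted energy at one time implies regularity.

Several ideas are borrowed. The passage to a steady limit follows \cite{HL},
and the use of the head pressure comes from \cite{NRS,Tsai}. Weighted energies
of the kind we use appear in \cite{FL}, conditions outside a paraboloid in
\cite{Neu,BFP}, and our last step is a variant of the criterion of Kang, Miura
and Tsai \cite{KMT}. Selecting good surfaces to handle a rough drift is a
device of Frehse and R\r{u}\v{z}i\v{c}ka, see \cite{AD}. It was applied to
local energy estimates for (\ref{leray}) in \cite{ZZ}.

We have not been able to remove the growth condition altogether. Suppose that
$u=(T-t)^{\gamma-1}V((x-x_*)/(T-t)^\gamma,t)$ with $\gamma<1/2$, where
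$V(0,t)=0$ and $V(t)\to\overline V$ in $C^1_\loc$. Then
$U\to\nabla\overline V(0)\,y$ locally. A theorem without a growth condition
would thus also exclude these singularities of Euler type, which to our
knowledge is an open problem, see \cite{CIV}. As for stationarity, Alp\"oge and
Buckmaster have announced a Type I blow-up with a discretely self-similar
profile (see the account in \cite{AB}). If confirmed, it shows that this
hypothesis cannot be dropped. We do not use that announcement.

Section 2 contains the statements and their proofs, in four steps. Two
technical lemmas are proved in the appendices.

\section{The main results and regularity analysis.}

Let $(u,\pi)$ be a \emph{suitable weak solution} in
$B_a(x_*)\times(T-a^2,T)$. This means that $u\in L^\infty_tL^2_x$,
$\nabla u\in L^2$, $\pi\in L^{3/2}$, that (\ref{nse}) holds in distributions,
and that the local energy inequality of \cite{CKN} holds. We take $u$ weakly
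continuous in time, extend it by zero outside $B_a(x_*)$, and define $U$ by
(\ref{rescale}). The point $(x_*,T)$ is \emph{regular} if $u$ is essentially
bounded in $B_r(x_*)\times(T-r^2,T)$ for some $r>0$.

Fix a radial $\chi\in C_c^\infty(B_1)$ with $\chi\ge0$ and $\int\chi=1$, and
put $\chi_\rho=\rho^{-3}\chi(\cdot/\rho)$. Fix also $p\in[3/2,\infty)$. We
measure the size of $U$ on the annulus $A_R=\{R/2\le|y|<4R\}$ by
\[
\mathcal G_R(U)=\min\Big\{\ \sup_{y\in A_R,\ 0<\rho\le1}\rho^2|\chi_\rho*U(y)|\ ,\
\ \Big\|U\cdot\frac{y}{|y|}\Big\|_{L^p(A_R)}\Big\}.
\]

\begin{thm}\label{main}
There is $\eps_0>0$, depending only on $p$ and $\chi$, such that $(x_*,T)$ is
regular whenever the following hold.
\begin{itemize}
\item[\rm(G)] There is $R_0$ such that $\mathcal G_R(U(\tau))\le\eps_0R$ for
all $R\ge R_0$ and all large $\tau$.
\item[\rm(B)] $\limsup_{\tau\to\infty}|\int U(y,\tau)\cdot\varphi(y)\,dy|<\infty$
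for each $\varphi\in C_c^\infty(\R^3)$.
\item[\rm(S)] There are a nonempty open set $\mathcal O\subset\R^3$, a number
$h>0$ and a sequence $\tau_n\to\infty$ such that $U_\tau(y,\tau_n+s)\to0$ in
$\mathcal D'(\mathcal O\times(0,h))$.
\end{itemize}
In particular, $(x_*,T)$ is regular if {\rm(G)} holds and $U(\tau)$ converges
in $\mathcal D'(\R^3)$ as $\tau\to\infty$.
\end{thm}

The first entry in $\mathcal G_R$ is at most
$C\|U\|_{L^2}=C(T-t)^{-1/4}\|u(t)\|_{L^2}$. So (G) is automatic outside a core
$|x-x_*|\le C(T-t)^{1/4}$, with $C$ depending on the energy. Inside the core,
each of the following is sufficient for (G):
\begin{itemize}
\item $\|U\|_{L^{3/2}(B_1(y))}\le c\,\eps_0|y|$ for large $|y|$, with $c$ small;
this covers (\ref{simple});
\item $U$ is bounded in $B^{-2}_{\infty,\infty}$, a space which contains
$\dot B^{-1}_{\infty,\infty}$ and every $L^q$, $q\ge3/2$;
\item $|y\cdot U|\le C|y|^{2-\gamma}$ for large $|y|$, where $\gamma>3/p$, with
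no condition on the other components.
\end{itemize}
The local hypotheses of \cite{Chae,CW} give $U\to\Ub$ in $L^2_\loc$ and
$\|U-\Ub\|_{L^2(B_R)}\le CR^{1/2}$ in the core, with $\Ub$ uniformly locally in
$L^{3/2}$. Thus, for suitable weak solutions, they imply ours.

The second theorem involves the solution only at a sequence of instants.

\begin{thm}\label{slice}
Assume in addition that $(u,\pi)$ is smooth for $t<T$. Suppose that for some
$\tau_n\to\infty$ and some $N_0<2$,
\begin{equation}\label{slicehyp}
U_\tau(\cdot,\tau_n)\to0\ \mbox{ in } L^2_\loc(\R^3),\qquad
\sup_n\int|U(y,\tau_n)|^2\jy^{-N_0}dy<\infty .
\end{equation}
Then $(x_*,T)$ is regular. The second condition in {\rm(\ref{slicehyp})}
follows from {\rm(G)} and {\rm(B)}.
\end{thm}

The Type I bound of \cite{PV} implies the second condition for every $N_0>1$.
On the other hand, \cite{PV} gives a quantitative threshold for $U_\tau$, which
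we do not.

\begin{thm}\label{liouville}
For every $q>1$ there is $\eps_q>0$ with the following property. Let
$\Ub\in H^1_\loc(\R^3)$ be a weak solution of {\rm(\ref{leray})}, and let
\[
\Lambda=\limsup_{|y|\to\infty}\,|y|^{-1}\|\Ub\|_{L^q(B_1(y))} .
\]
If $\Lambda<\eps_q$, then $\Ub=Sy+c$ with $S$ a symmetric trace-free matrix and
$c\in\R^3$. If $\Lambda=0$, then $\Ub$ is constant.
\end{thm}

The rate is optimal, since every such $Sy$ solves (\ref{leray}). Smallness of
$\Lambda$ is also needed, since $(-y_1/2-y_2,\ y_1-y_2/2,\ y_3)$ is a solution
with nonzero vorticity. The flows $u=Sx/(T-t)$ with $S$ small show that the
energy bound in Theorem \ref{main} cannot be omitted. Theorem \ref{liouville}
covers all the Morrey spaces of \cite{GP,JWW,ZZ} with inner exponent greater
than one. It does not cover inner exponent one, for which see \cite{JWW,ZZ}.

For the Cauchy problem we obtain the theorem of \cite{HL} for every exponent.

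\begin{cor}\label{cauchy}
Let $u$ be the strong solution of {\rm(\ref{nse})} on $\R^3\times(0,T)$,
$T<\infty$, with data in $L^2\cap L^r$ for some $r\in(3,\infty)$. Let
$0<q\le\infty$, and define $U$ on all of $\R^3$ by {\rm(\ref{rescale})}.
\begin{itemize}
\item[\rm(a)] If $\|U(\tau)\|_{L^q}$ stays bounded and {\rm(S)} holds, then
$(x_*,T)$ is regular.
\item[\rm(b)] If $U(\tau)$ converges in $L^q(\R^3)$, then $u$ is bounded on
$\R^3\times(T/2,T)$.
\end{itemize}
\end{cor}

We will use the following known facts. Here $\mathcal R_i$ are the Riesz
transforms, and repeated indices are summed.
\begin{itemize}
\item[(K1)] \cite{CKN,Lin} If $r^{-2}\iint(|u|^3+|\pi|^{3/2})$, taken over
$B_r(x_0)\times(t_0-r^2,t_0)$, is below an absolute constant, then $|u|\le C/r$
in the cylinder of half the radius. Moreover, the singular set of a suitable
weak solution has zero one dimensional parabolic Hausdorff measure.
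\item[(K2)] \cite{Lin} A sequence of suitable weak solutions, bounded in the
norms of the definition, has a subsequence converging to a suitable weak
solution, with the velocities converging strongly in $L^3_\loc$.
\item[(K3)] \cite{Kahane} In an open set where a suitable weak solution is
bounded, it is real analytic in $x$ for almost every $t$.
\item[(K4)] \cite[Chapter IV]{Galdi} If $-\Delta V+\nabla P=f$ and
$\nabla\cdot V=0$ in a ball $B$, then
$\|V\|_{W^{k+2,s}(B')}\le C(\|f\|_{W^{k,s}(B)}+\|V\|_{W^{1,s}(B)})$ for
$B'\Subset B$, $k\ge0$ and $1<s<\infty$.
\item[(K5)] \cite{BCP} $\mathcal R_i\mathcal R_j$ is bounded on
$L^{s_1}(\R;L^{s_2}(\R^2))$ for $1<s_1,s_2<\infty$.
\end{itemize}

\vspace{0.1in}
\noindent{\bf Proof of Theorems \ref{main}--\ref{liouville}.}
By translation and scaling we may take $x_*=0$, $T=0$ and $a=8$; this only
shifts $\tau$. We work on $-1<t<0$. Constants $C$ and $C_0$ are independent of
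the solution, while $C_u$ and $M$ may depend on it. The proof occupies the next
four subsections.

\subsection{A weighted energy inequality.}

We begin with the pressure. The function
$\pi_0=\pi-\mathcal R_i\mathcal R_j(u_iu_j)$ is harmonic in $B_8$ for almost
every $t$, and it belongs to $L^{3/2}(B_8\times(-1,0))$. Hence
\[
\beta(t)=\|\pi_0(t)\|_{L^{3/2}(B_8)}+\|\nabla u(t)\|_{L^2(B_8)}^2
\]
is integrable. For $0<r\le1$ write $\pi=\pi_0+\pi_1+\pi_2+\pi_3$, where
$\pi_1,\pi_2,\pi_3$ are obtained by applying $\mathcal R_i\mathcal R_j$ to
$u_iu_j$ restricted to $B_{r/2}$, $A_r$ and $\R^3\setminus B_{4r}$,
respectively. Put
\[
E_r(t)=\int|u|^2\min(1,r/|x|)^4dx .
\]
The $k$-th derivatives of the kernel of $\mathcal R_i\mathcal R_j$ are
$O(|x|^{-3-k})$. Therefore, for $0\le k\le4$,
\begin{equation}\label{pbounds}
\begin{array}{rcll}
|\nabla^k\pi_1|&\le& Cr^{-3-k}E_r&\mbox{for } |x|\ge r,\\[1mm]
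|\nabla^k(\pi_3-\pi_3(0))|&\le& Cr^{-3-k}E_r&\mbox{for } |x|\le 2r,\\[1mm]
|\pi_0-\pi_0(0)|&\le& Cr\|\pi_0\|_{L^{3/2}(B_8)}&\mbox{for } |x|\le 2r .
\end{array}
\end{equation}
With $c_r(t)=\pi_0(0,t)+\pi_3(0,t)$, the Calder\'on-Zygmund inequality for
$\pi_1+\pi_2$ gives
\begin{equation}\label{pressure}
\int_{B_{2r}}|\pi-c_r|^{3/2}\le C\int_{B_{4r}}|u|^3+Cr^{-3/2}E_r^{3/2}
+Cr^{9/2}\|\pi_0\|_{L^{3/2}(B_8)}^{3/2}.
\end{equation}

The next lemma is proved in Appendix I.

\begin{lemma}\label{averages}
Let $0<\sigma\le r$, $\kappa>0$ and $v\in H^1(B_{5r})$. Suppose that
$\rho^2|\chi_\rho*v|\le\kappa$ on $A_r$ for $0<\rho\le\sigma$. Then
\begin{equation}\label{cubic}
\int_{A_r}|v|^3\le C\kappa\int_{B_{5r}}\big(|\nabla v|^2+\sigma^{-2}|v|^2\big),
\end{equation}
and for every smooth $\zeta$ supported in $\{r\le|x|\le2r\}$,
\begin{equation}\label{dual}
\Big|\int v\cdot\zeta\Big|\le C\kappa\,\sigma^{-2}r^3
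\max_{0\le k\le4}r^k\|\nabla^k\zeta\|_{L^\infty}.
\end{equation}
\end{lemma}

Let $\phi$ be smooth and radial, with $0\le\phi\le1$, $\phi=1$ on $B_1$ and
$\phi=0$ outside $B_2$. Put $\phi_r=\phi(\cdot/r)$. For $N\in\{3/2,2\}$ and a
dyadic number $\ell\le1$, define
\[
\psi=\sum_{\ell\le r\le1}(\ell/r)^N\phi_r,\qquad w=\min(1,\ell/|x|)^N ,
\]
where the sum is over dyadic $r$. Since $0<N<4$,
\begin{equation}\label{sumw}
\sum_{\ell\le r\le1}(\ell/r)^N\min(1,r/|x|)^4\le Cw .
\end{equation}
In particular $\psi\le Cw$ and $|\Delta\psi|\le C\ell^{-2}w$. Also $w\le C\psi$
on $B_1$, and $w\le\ell^N$ outside $B_1$. Set
\[
Y=\int|u|^2\psi,\qquad D=\int|\nabla u|^2\psi,\qquad
F=\int\big(|u|^2\Delta\psi+(|u|^2+2\pi)\,u\cdot\nabla\psi\big).
\]
Then
\begin{equation}\label{wY}
\int|u|^2w\le CY+C_u\ell^N,\qquad \int_{B_8}|\nabla u|^2w\le CD+\ell^N\beta .
\end{equation}
Call a time \emph{admissible} if it is a Lebesgue point of each of the
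countably many functions $Y$. Almost every time is admissible, and for a smooth
solution every time is. For admissible $s<t$, the local energy inequality reads
\begin{equation}\label{lei}
Y(t)+2\int_s^tD\le Y(s)+\int_s^tF .
\end{equation}

\begin{lemma}\label{flux}
The following holds for almost every $t$. Let $0<\sigma\le\ell$ and
$0<m\le1$. Suppose that for each dyadic $r\in[\ell,1]$, either
\begin{equation}\label{alt1}
\rho^2|\chi_\rho*u|\le mr\quad\mbox{on $A_r$ for all } 0<\rho\le\sigma,
\end{equation}
or
\begin{equation}\label{alt2}
\big\|u\cdot x/|x|\big\|_{L^p(A_r)}\le mr\,\sigma^{3/p-2}.
\end{equation}
Then, with $C_0\ge1$ depending only on $p$, $\chi$ and $\phi$,
\begin{equation}\label{Fbound}
F\le C_0mD+C_0(m\sigma^{-2}+\ell^{-2})Y+C_u\ell^{5/4}(\sigma^{-2}+\beta).
\end{equation}
\end{lemma}

\begin{proof}
Since $\int u\cdot\nabla\phi_r=0$, we can write
$\int(|u|^2+2\pi)u\cdot\nabla\phi_r=J_1+2J_2+2J_3$, where
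\begin{gather*}
J_1=\int(|u|^2+2\pi_2)\,u\cdot\nabla\phi_r,\qquad
J_2=\int(\pi_1+\pi_3-\pi_3(0))\,u\cdot\nabla\phi_r,\\
J_3=\int(\pi_0-\pi_0(0))\,u\cdot\nabla\phi_r .
\end{gather*}
By (\ref{pbounds}), $|J_3|\le C\beta\int_{B_{2r}}|u|\le C_u\beta r^{3/2}$. We
claim that
\begin{equation}\label{J12}
|J_1|+|J_2|\le Cm\int_{B_{5r}}|\nabla u|^2+Cm\sigma^{-2}E_r .
\end{equation}
Suppose first that (\ref{alt1}) holds. The Calder\'on-Zygmund inequality gives
$|J_1|\le Cr^{-1}\int_{A_r}|u|^3$, and we apply (\ref{cubic}) with $\kappa=mr$.
For $J_2$ we apply (\ref{dual}) to
$\zeta=(\pi_1+\pi_3-\pi_3(0))\nabla\phi_r$, which satisfies
$r^k|\nabla^k\zeta|\le Cr^{-4}E_r$ by (\ref{pbounds}). This gives (\ref{J12}).

Suppose next that (\ref{alt2}) holds. As $\phi$ is radial,
$\|u\cdot\nabla\phi_r\|_{L^p}\le Cm\sigma^{3/p-2}$. Let $p'=p/(p-1)\in(1,3]$.
The H\"older and Calder\'on-Zygmund inequalities and (\ref{pbounds}) give
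\[
|J_1|+|J_2|\le Cm\sigma^{3/p-2}\big(\|u\|_{L^{2p'}(B_{4r})}^2+r^{-3/p}E_r\big).
\]
Since $\sigma\le r$, the Sobolev inequality gives
$\|u\|_{L^{2p'}(B_{4r})}^2\le C\sigma^{2-3/p}\int_{B_{4r}}(|\nabla u|^2+\sigma^{-2}|u|^2)$,
and (\ref{J12}) follows again.

Now multiply by $(\ell/r)^N$ and sum over $r$. Using (\ref{sumw}) and
$\sum_r(\ell/r)^Nr^{3/2}\le\ell^{5/4}\sum_rr^{1/4}\le C\ell^{5/4}$, we obtain
\[
F\le Cm\int_{B_8}|\nabla u|^2w+C(m\sigma^{-2}+\ell^{-2})\int|u|^2w
+C_u\ell^{5/4}\beta .
\]
Together with (\ref{wY}) this proves (\ref{Fbound}).
\end{proof}

We now fix $\eps_0=1/(60C_0)$.

\subsection{A priori estimates for the rescaled velocity.}

In this subsection we derive the bounds that replace the Type I assumption.

\begin{lemma}\label{apriori}
Assume {\rm(G)} and {\rm(B)}. Then, for each $R>0$,
\begin{equation}\label{bound}
\limsup_{\tau\to\infty}\int|U(y,\tau)|^2\jy^{-3/2}dy<\infty,\qquad
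\limsup_{\tau\to\infty}\int_\tau^{\tau+1}\!\!\int_{B_R}|\nabla U|^2<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Take $N=3/2$. Choose a power of two $L\ge R_0$ with $C_0L^{-2}\le1/25$. Then
\begin{equation}\label{loss}
\exp\big(C_0\eps_0\log16+C_0L^{-2}\big)\le1.1 .
\end{equation}
For large $j$ put $t_j=-4^{-j}$, $I_j=(t_j,t_{j+1})$ and $\ell_j=L2^{-j}$. Let
$\psi_j,w_j,Y_j,D_j$ correspond to $\ell=\ell_j$.

Let $t_j<t<t_{j+2}$ and $\sigma=\sqrt{-t}$. In the original variables,
the inequality $\mathcal G_{r/\sigma}(U)\le\eps_0r/\sigma$ says that
(\ref{alt1}) or (\ref{alt2}) holds with $m=\eps_0$. Since
$\ell_j/\sigma\ge L\ge R_0$, Lemma \ref{flux} applies. The integral of the last
term of (\ref{Fbound}) over $(t_j,t_{j+2})$ is at most $C_u\ell_j^{5/4}$, which
is less than $2^{-j}$ for large $j$. Let $s_j\in I_j$ be admissible, and put
$a_j=2^jY_j(s_j)$. By (\ref{lei}), (\ref{loss}) and Gronwall's inequality,
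\begin{equation}\label{step}
Y_j(t)+\int_{s_j}^tD_j\le1.1\,(a_j+1)2^{-j}
\qquad\mbox{for admissible } t\in(s_j,t_{j+2}).
\end{equation}

We start from some large $j$ and choose the times $s_j$ inductively. Since
$|I_{j+1}|=\frac34|t_{j+1}|$, by (\ref{step}) and Chebyshev's inequality there
is an admissible $s_{j+1}\in I_{j+1}$ with $u(s_{j+1})\in H^1(B_8)$ and
\begin{equation}\label{goodtime}
|s_{j+1}|\,D_j(s_{j+1})\le3(a_j+1)2^{-j}.
\end{equation}

We next use (B). There are finitely many $\varphi_i\in C_c^\infty(B_{4L})$ such
that
\[
\int_{B_{4L}}|V|^2\le\frac1{100}\int_{B_{4L}}|\nabla V|^2
+\sum_i\Big|\int V\cdot\varphi_i\Big|^2\qquad\mbox{for all } V\in H^1(B_{4L}).
\]
Otherwise Rellich's theorem would produce a unit vector of $L^2(B_{4L})$
orthogonal to a dense sequence of test functions. For $V=U(\tau)$ and large
$\tau$, the last sum is at most some $M$. We apply this at $t=s_{j+1}$. With
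$\sigma=\sqrt{-s_{j+1}}$ we have $\ell_j<4L\sigma<2\ell_j$, and
$\psi_j\ge2^{-3/2}$ on $B_{2\ell_j}$. Hence, by (\ref{goodtime}),
\[
\int_{B_{\ell_j}}|u(s_{j+1})|^2\le\frac{2^{3/2}}{100}\,\sigma^2D_j(s_{j+1})+M\sigma
\le\big(0.09\,(a_j+1)+M\big)2^{-j}.
\]
Now $\psi_{j+1}=\phi_{\ell_{j+1}}+2^{-3/2}\psi_j$, and $\phi_{\ell_{j+1}}$
vanishes outside $B_{\ell_j}$. Combining the last estimate with (\ref{step})
gives
\[
a_{j+1}\le\big(1.1\cdot2^{-1/2}+0.18\big)(a_j+1)+2M\le0.96\,(a_j+1)+2M .
\]
Thus the sequence $a_j$ is bounded.

By (\ref{step}) and (\ref{wY}), $\int|u|^2w_j=O(2^{-j})$ uniformly for almost
every $t\in I_{j+1}$. By weak continuity the same bound holds on the closure of
$I_{j+1}$. Since $w_j(x)\ge\langle x/\sqrt{-t}\rangle^{-3/2}$ there, this is
the first bound in (\ref{bound}). The second follows from
$\int_{I_{j+1}}D_j=O(2^{-j})$, because $\psi_j\ge c(R)>0$ on $B_{R2^{-j}}$ for
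large $j$.
\end{proof}

Lemma \ref{apriori} proves the last assertion of Theorem \ref{slice}.

\subsection{The limiting profile.}

In this subsection we prove Theorem \ref{liouville} and use it to identify the
limit. We need a local estimate, proved in Appendix II. Write
$Q_r(y_0)=y_0+(-r,r)^3$.

\begin{lemma}\label{local}
Let $1<q<2$. Let $(V,P)$ be smooth near the closure of $Q_2(y_0)$ and satisfy
\begin{equation}\label{forced}
\tfrac12V+\tfrac12(y\cdot\nabla)V+(V\cdot\nabla)V+\nabla P-\Delta V=f,\qquad
\nabla\cdot V=\nabla\cdot f=0 .
\end{equation}
Put $K=1+|y_0|+\|V\|_{L^q(Q_2(y_0))}+\|f\|_{L^2(Q_2(y_0))}$. Then
$\|V\|_{H^1(Q_1(y_0))}\le CK^k$, with $C$ and $k$ depending only on $q$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{liouville}]
By H\"older's inequality we may assume $q<2$. Starting from $H^1_\loc$,
repeated use of (K4) places $\Ub$ locally in $W^{2,3/2}$, $H^2$, $H^3$, and so
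on. Thus $\Ub$ and $\Pb$ are smooth. Lemma \ref{local}, followed by the same
steps up to $H^4$, shows that $\Ub$, $\nabla\Ub$ and $\nabla^2\Ub$ grow at most
like a power of $|y|$ depending only on $q$. By (\ref{leray}), the same is true
of the head pressure
\[
H=\Pb+\tfrac12|\Ub|^2+\tfrac12\,y\cdot\Ub
\]
and of $\nabla H$. As in \cite{NRS,Tsai},
\begin{equation}\label{head}
\Delta H-(\Ub+\tfrac12y)\cdot\nabla H=|\nabla\times\Ub|^2 .
\end{equation}
We will show that $H$ attains its maximum.

Let $R_1\ge2$ be so large that $\|\Ub\|_{L^q(B_1(y))}\le\eps_q|y|$ for
$|y|\ge R_1-1$. Put
\[
\lambda=\max_{|y|\le R_1+1}H,\qquad g=(H-\lambda)_+^2,\qquad e=g^2+|\nabla g|^2 .
\]
Then $g\in C^1$, $g^2\in C^2$, and $g=0$ on $B_{R_1+1}$. Fix $n\ge7$, depending
only on $q$, so large that $e=O(|y|^{n-5})$ at infinity. By (\ref{head}),
\begin{equation}\label{sub}
2|\nabla g|^2+g\,y\cdot\nabla g\le\nabla\cdot\big(\nabla g^2-g^2\,\Ub\big).
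\end{equation}

We integrate (\ref{sub}) over domains whose boundaries avoid the places where
$\Ub$ or $e$ concentrates. Let $0<\delta<1/8$, and let $C_\delta$ denote
constants depending only on $\delta$ and $q$. For each $z\in\delta\mathbb Z^3$,
Chebyshev's inequality provides a radius $\rho_z\in(\delta,2\delta)$ such that,
on $S_z=\partial B_{\rho_z}(z)$,
\[
\int_{S_z}|\Ub|^q\le\frac3\delta\int_{B_{2\delta}(z)}|\Ub|^q,\qquad
\int_{S_z}e\le\frac3\delta\int_{B_{2\delta}(z)}e .
\]
Since $S_z$ is two dimensional, $H^1(S_z)$ embeds in $L^{2q'}(S_z)$, where
$q'=q/(q-1)$. Hence, for $|z|\ge R_1-1$,
\begin{equation}\label{sphere}
\int_{S_z}\big(|\nabla g^2|+g^2|\Ub|\big)
\le C_\delta(1+\eps_q|z|)\int_{B_{2\delta}(z)}e .
\end{equation}

For $r\ge R_1$, let $\Omega_r$ be the union of the balls $B_{\rho_z}(z)$ with
$|z|\le r+\delta$. Every point lies within distance $\delta$ of the lattice, so
$B_r\subset\Omega_r\subset B_{r+3\delta}$. The boundary of $\Omega_r$ is
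contained in the union of the spheres $S_z$ with $r-2\delta\le|z|\le r+\delta$.
The corresponding balls $B_{2\delta}(z)$ have bounded overlap and lie in
$\{r-1<|y|<r+1\}$. A finite union of balls has finite perimeter, so we may
apply the divergence theorem to (\ref{sub}) on $\Omega_r$. With (\ref{sphere})
we get
\[
\int_{B_r}\big(2|\nabla g|^2+g\,y\cdot\nabla g\big)
\le C_\delta(1+\eps_qr)\int_{r-1<|y|<r+1}e+(r+1)\int_{r\le|y|<r+3\delta}e .
\]
The last term accounts for $\Omega_r\setminus B_r$. Multiply by $nr^{-n-1}$ and
integrate over $r\ge R_1$. Since $g$ vanishes on $B_{R_1+1}$, the left side
becomes
\[
\int\big(2|\nabla g|^2+g\,y\cdot\nabla g\big)|y|^{-n}
=\int\Big(2|\nabla g|^2+\frac{n-3}2g^2\Big)|y|^{-n}\ge2\int e\,|y|^{-n}.
\]
The right side becomes at most
\[
C(n)\big(\delta+C_\delta\eps_q+C_\delta R_1^{-1}\big)\int e\,|y|^{-n}.
\]
Choose $\delta$, then $\eps_q$, and then $R_1$, so that the coefficient is at
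most $1$. The first two choices depend only on $q$. As the integral is finite,
$e\equiv0$.

Thus $H\le\lambda$ on $\R^3$, with equality at some point. By (\ref{head}) and
the strong maximum principle, $H$ is constant, and so $\nabla\times\Ub=0$.
Therefore $\Ub$ is harmonic, and
$|\Ub(y)|\le C\|\Ub\|_{L^q(B_1(y))}$ by the mean value property. It follows
that $\Ub$ is affine, with a symmetric trace-free gradient, and that it is
constant if $\Lambda=0$.
\end{proof}

We record one consequence. If a weak solution $\Ub\in H^1_\loc$ of
(\ref{leray}) satisfies $\int|\Ub|^2\jy^{-2}dy<\infty$, then
$\|\Ub\|_{L^2(B_1(y))}=o(|y|)$. So $\Ub$ is constant, and the constant must be
zero:
\begin{equation}\label{zero}
\int|\Ub|^2\jy^{-2}dy<\infty\quad\Longrightarrow\quad\Ub\equiv0 .
\end{equation}

\begin{lemma}\label{decay}
Under the hypotheses of Theorem \ref{main} or of Theorem \ref{slice}, there are
admissible times $t_n\to0$ such that
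\begin{equation}\label{small}
\delta_n:=\int|U(y,-\log(-t_n))|^2\jy^{-2}dy\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider first Theorem \ref{main}. Put $\lambda_n=e^{-\tau_n/2}$ and
\[
u^{(n)}(x,t)=\lambda_nu(\lambda_nx,\lambda_n^2t),\qquad
\pi^{(n)}(x,t)=\lambda_n^2\pi(\lambda_nx,\lambda_n^2t),
\]
for $t\in J=(-1,-e^{-h})$. The rescaled velocity of $u^{(n)}$ is
$U(y,\tau_n+s)$, $0<s<h$. Fix $R\ge1$. By Lemma \ref{apriori}, $u^{(n)}$ is
bounded in $L^\infty(J;L^2(B_R))\cap L^2(J;H^1(B_R))$ for large $n$, and hence
in $L^3(B_R\times J)$. The same lemma gives $E_{R\lambda_n}=O(\lambda_n)$ on
$\lambda_n^2J$. By (\ref{pressure}) with $r=R\lambda_n$, the pressure
$\pi^{(n)}$, minus its mean over $B_1$, is bounded in $L^{3/2}(B_R\times J)$.
By (K2), a subsequence converges in $L^3_\loc$ to a suitable weak solution $v$
on $\R^3\times J$. Let $V(y,s)$ be the rescaled velocity of $v$.

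By (S), $V_s=0$ on $\mathcal O\times(0,h)$. By (K1), for almost every $t\in J$
the slice $\R^3\times\{t\}$ contains no singular point of $v$. By (K3),
$V(\cdot,s)$ is therefore analytic on $\R^3$ for almost every $s$. These
analytic functions agree on $\mathcal O$, so they agree everywhere. (This
argument is unnecessary when $\mathcal O=\R^3$.) Thus $V=\Ub(y)$, where
$\Ub\in H^1_\loc$ is a weak solution of (\ref{leray}). By (\ref{bound}), Fatou's
lemma and (\ref{zero}), $\Ub=0$. The first bound in (\ref{bound}) also gives
$\int_{|y|>R}|U|^2\jy^{-2}\le MR^{-1/2}$. Consequently, along the subsequence,
\[
\int_0^h\!\!\int|U(y,\tau_n+s)|^2\jy^{-2}dy\,ds\to0 ,
\]
and we can select admissible times satisfying (\ref{small}).

In the case of Theorem \ref{slice}, the fields $U(\cdot,\tau_n)$ are bounded in
$L^2_\loc$, and they solve (\ref{forced}) with $f=-U_\tau(\cdot,\tau_n)$. By
Lemma \ref{local} they are bounded in $H^1_\loc$. A subsequence converges in
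$L^2_\loc$ to a weak solution $\Ub\in H^1_\loc$ of (\ref{leray}), and $\Ub=0$
by (\ref{slicehyp}) and (\ref{zero}). Since
$\int_{|y|>R}|U(y,\tau_n)|^2\jy^{-2}dy\le MR^{N_0-2}$, we obtain (\ref{small})
with $t_n=-e^{-\tau_n}$.
\end{proof}

\subsection{The non-blowup estimate in the original variables.}

It remains to show that (\ref{small}) implies regularity. Take $N=2$, and let
$\ell$ be the dyadic number with $\sqrt{-t_n}\le\ell<2\sqrt{-t_n}$. Then
$Y(t_n)\le C\delta_n\ell$.

For $r\ge\ell$, $x\in A_r$ and $0<\rho\le\ell$, the Cauchy-Schwarz inequality
and (\ref{wY}) give
\[
\rho^2|\chi_\rho*u(x)|\le C\ell^{1/2}\|u\|_{L^2(B_{5r})}
\le Cr\ell^{-1/2}\Big(\int|u|^2w\Big)^{1/2}\le r\big(CY/\ell+C_u\ell\big)^{1/2}.
\]
So there is $\delta_*>0$ such that, for large $n$, (\ref{alt1}) holds with
$\sigma=\ell$ and $m=1/C_0$ at every time when $Y\le\delta_*\ell$. Define the
absolutely continuous function
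\[
Z(t)=Y(t_n)+\int_{t_n}^t(F-2D).
\]
By (\ref{lei}), $Y\le Z$ almost everywhere. As long as $Z\le\delta_*\ell$,
Lemma \ref{flux} yields
\[
Z'+D\le2C_0\ell^{-2}Z+C_u\ell^{5/4}(\ell^{-2}+\beta).
\]
Since $|t_n|\le\ell^2$, Gronwall's inequality then gives
\begin{equation}\label{final}
Z(t)+\int_{t_n}^tD\le e^{2C_0}\big(C\delta_n+C_u\ell^{1/4}\big)\ell=o(\ell).
\end{equation}
For large $n$ the right side is less than $\delta_*\ell$. By continuity,
(\ref{final}) holds for all $t\in(t_n,0)$, and this interval contains
$(-\ell^2/4,0)$.

We have $\psi\ge1$ on $B_\ell$. By (\ref{final}), (\ref{wY}) and the standard
interpolation inequality for $\|u\|_{L^3}$,
\[
\int_{-\ell^2/4}^0\int_{B_\ell}|u|^3=o(\ell^2),\qquad
\operatorname*{ess\,sup}_{-\ell^2/4<t<0}E_{\ell/4}(t)=o(\ell).
\]
Using (\ref{pressure}) with $r=\ell/4$, we conclude that
\[
\ell^{-2}\int_{-\ell^2/4}^0\int_{B_{\ell/2}}\big(|u|^3+|\pi-c_{\ell/4}(t)|^{3/2}\big)
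\to0\qquad\mbox{as } n\to\infty .
\]
Subtracting a function of time from $\pi$ preserves suitability. Hence (K1)
shows that $(0,0)$ is regular. This proves Theorems \ref{main} and
\ref{slice}. \qed

\begin{proof}[Proof of Corollary \ref{cauchy}]
The solution satisfies the energy equality, and $|u|^3+|\pi|^{3/2}$ is
integrable on $\R^3\times(0,T)$. So it is suitable in every cylinder ending at
time $T$.

(a) If $q\ge3/2$, then $\mathcal G_R(U)\le C\|U\|_{L^q}$, so (G) and (B) hold.
If $q<3/2$, we write the energy equality as
\[
\frac d{d\tau}\|U\|_{L^2}^2+2\|\nabla U\|_{L^2}^2=\frac12\|U\|_{L^2}^2 .
\]
By the H\"older and Sobolev inequalities,
$\|U\|_{L^2}\le C\|U\|_{L^q}^\theta\|\nabla U\|_{L^2}^{1-\theta}$ for some
$\theta\in(0,1)$. Young's inequality then gives
$\frac d{d\tau}\|U\|_{L^2}^2\le-\|U\|_{L^2}^2+M$. Thus $U$ is bounded in $L^2$,
and (G) and (B) hold again.

(b) The convergence holds in $L^1_\loc$; for $q<1$ this follows from
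convergence in measure and the $L^2$ bound just proved. By (a), $(x_*,T)$ is
regular. Hence $U\to0$ locally uniformly, and so $\|U(\tau)\|_{L^q}\to0$. This
norm does not depend on the choice of $x_*$, so every point $(x,T)$ is regular.
For large $|x|$, (K1) gives a uniform bound. A covering argument finishes the
proof.
\end{proof}

\section*{Appendix I. Proof of Lemma \ref{averages}.}

Estimate (\ref{cubic}) is a local form of the refined Sobolev inequality of
\cite{GMO}, and we prove it by Hedberg's method \cite{Hedberg}. Let $\mu$ be
the Hardy-Littlewood maximal function of $|\nabla v|\mathbf 1_{B_{5r}}$. For
almost every $x\in A_r$ and all $0<\rho\le\sigma$,
\[
|v(x)|\le|v(x)-\chi_\rho*v(x)|+|\chi_\rho*v(x)|\le C\rho\,\mu(x)+\kappa\rho^{-2}.
\]
If $\mu(x)\ge\kappa\sigma^{-3}$, take $\rho=(\kappa/\mu(x))^{1/3}$ to get
$|v|^3\le C\kappa\mu^2$. Otherwise take $\rho=\sigma$ to get
$|v|^3\le C\kappa\sigma^{-2}|v|^2$. Integrating, and using the maximal
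inequality in $L^2$, we obtain (\ref{cubic}).

For (\ref{dual}), put $\rho_k=2^{-k-2}\sigma$ and
$\xi_k=\frac13(4\chi_{\rho_k/2}-\chi_{\rho_k})$ for $k\ge0$. The kernel $\xi_k$
is radial and has integral one, and its moments of orders one, two and three
vanish. Therefore
\[
\|\xi_k*\zeta-\zeta\|_{L^\infty}\le C\rho_k^4\|\nabla^4\zeta\|_{L^\infty}.
\]
Moreover $\xi_k*\zeta$ is supported in $A_r$, where
$|\xi_k*v|\le C\kappa\rho_k^{-2}$. The numbers
$b_k=\int(\xi_k*v)\cdot(\xi_k*\zeta)$ converge to $\int v\cdot\zeta$, and
$|b_0|\le C\kappa\sigma^{-2}r^3\|\zeta\|_{L^\infty}$. Convolutions with radial
kernels are symmetric and commute, so
\[
|b_{k+1}-b_k|=\Big|\int\big((\xi_{k+1}+\xi_k)*v\big)\cdot
\big((\xi_{k+1}-\xi_k)*\zeta\big)\Big|
\le C\kappa\rho_k^2r^3\|\nabla^4\zeta\|_{L^\infty}.
\]
Summing over $k$ and using $\sigma^2\le\sigma^{-2}r^4$ gives (\ref{dual}). \qed

\section*{Appendix II. Proof of Lemma \ref{local}.}

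An estimate of this type was obtained in \cite{ZZ} using spheres and divergence
corrections. We give a proof using planes and the pressure.

All cubes are centered at $y_0$. Put $X(r)=1+\|V\|_{H^1(Q_r)}$. Fix
$1\le r<R\le2$, and write $d=R-r$ and $X=X(R)$. In this proof $a\lesssim b$
means $a\le C(K/d)^kb$, with $C$ and $k$ depending only on $q$. Let
$W=\eta V$, where $\eta$ is a standard cutoff supported in $Q_R$ and equal to
one on $Q_{r+d/2}$. Then $\|W\|_{L^1}+\|W\|_{L^q}\lesssim1$ and
$\|\nabla W\|_{L^2}\lesssim X$. By the Gagliardo-Nirenberg inequality,
\[
\|W\|_{L^2}\lesssim X^{3/5},\qquad \|W\|_{L^3}\lesssim X^{4/5}.
\]

\emph{The pressure.} Let $P_1=\mathcal R_i\mathcal R_j(W_iW_j)$ and
$P_2=P-P_1$. Then $\|P_1\|_{L^{3/2}}\lesssim X^{8/5}$. Taking the divergence of
(\ref{forced}) shows that $P_2$ is harmonic in $Q_{r+d/2}$. In that cube,
\[
\nabla P_2=f+\Delta V+V-\partial_i\big((V_i+\tfrac12y_i)V\big)-\nabla P_1 .
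\]
We convolve with $\chi_{d/4}$, use the mean value property on the left, and put
all derivatives on the kernel on the right. This gives
$|\nabla P_2|\lesssim X^{8/5}$ in $Q_{r+d/4}$. After adding a constant to $P$,
we have $|P_2|\lesssim X^{8/5}$ there.

Let $q'=q/(q-1)$ and $\theta=2/(5q')$. Let $\Sigma_s$ be the plane
$\{y_i=s\}$, for a fixed $i$. For every $s$,
$\|W\|_{L^2(\Sigma_s)}^2\le2\|W\|_{L^2}\|\nabla W\|_{L^2}\lesssim X^{8/5}$. The
two dimensional Gagliardo-Nirenberg inequality gives
\[
\|W\|_{L^{2q'}(\Sigma_s)}^2
\le C\|W\|_{L^2(\Sigma_s)}^{2/q'}\|\nabla W\|_{L^2(\Sigma_s)}^{2/q}
\lesssim X^{8/(5q')}\|\nabla W\|_{L^2(\Sigma_s)}^{2/q}.
\]
Taking the $L^q$ norm in $s$ and applying (K5), we find
\[
\Big(\int\|P_1\|_{L^{q'}(\Sigma_s)}^q\,ds\Big)^{1/q}
\lesssim X^{8/(5q')+2/q}=X^{2-\theta}.
\]

\emph{A good box.} By Chebyshev's inequality, applied to each face separately,
there is a rectangular box $Q$ with $Q_r\subset Q\subset Q_{r+d/4}$ whose faces
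lie in planes $\Sigma$ on which
\[
\|W\|_{L^q(\Sigma)}\lesssim1,\qquad\|\nabla W\|_{L^2(\Sigma)}\lesssim X,\qquad
\|P_1\|_{L^{q'}(\Sigma)}\lesssim X^{2-\theta}.
\]
On these planes, the two dimensional Gagliardo-Nirenberg inequality gives
$\int_\Sigma|W|^2\lesssim X^{2-q}$ and $\int_\Sigma|W|^3\lesssim X^{3-q}$.
Multiply (\ref{forced}) by $V$ and integrate over $Q$. With $\nu$ the outer
normal,
\[
\int_Q|\nabla V|^2=\int_Q\big(\tfrac14|V|^2+f\cdot V\big)
+\int_{\partial Q}\Big(V\cdot\partial_\nu V-\tfrac12|V|^2(V+\tfrac12y)\cdot\nu
-(P_1+P_2)\,V\cdot\nu\Big).
\]
Since $V=W$ near $Q$, the bounds above yield
\[
X(r)^2\lesssim X^{6/5}+X^{2-q/2}+X^{3-q}+X^{2-\theta}+X^{8/5}
\lesssim X^{2-\theta},
\]
where we used $\theta\le\min(q-1,2/5)$. By Young's inequality,
\[
X(r)^2\le\tfrac12X(R)^2+C\Big(\frac K{R-r}\Big)^{k},
\]
with new constants depending only on $q$. Choose $\gamma\in(0,1)$ with
$\gamma^k>1/2$, and iterate along the radii $r_i=2-\gamma^i$, $i\ge0$. Since
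$X(2)$ is finite, we obtain $X(1)^2\le CK^k$. \qed

\end{document}
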